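\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lt}{length}
\DeclareMathOperator{\soc}{socle}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cond}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{.86\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title[Bergman's inequality for minimal faithful modules]
{A short proof of Bergman's inequality\\ for minimal faithful modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a faithful module over a left Artinian ring $R$, with no
faithful proper submodule or proper factor module.
G.\,M.\,Bergman proved, for a class of rings including the
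finite-dimensional algebras over algebraically closed fields, that
$\lt(M/J(R)M)+\lt(\soc(M))\leq\lt(\soc(R))+\chi(G)$,
where $G$ is a bipartite graph attached to the bimodule $\soc(R)$.

We give a short proof.
One chooses a simple submodule in general position in each
homogeneous component of $M/J(R)M$, takes the annihilator $K$ of these
submodules in $\soc(R)$, and adds the lengths of $K$ and $\soc(R)/K$.
The only hypothesis needed on $R/J(R)$ is that its simple factors
be infinite.

We then use a counting argument to admit finite simple factors whose
underlying fields exceed a size depending only on $G$.
In particular, the inequality holds over every left Artinian local
ring, which answers a question of Bergman.
\end{abstract}

\maketitle

\section{Background and motivation}\label{S.background}

Call a left $R$-module {\em minimal faithful} if it is faithful, but
its proper submodules and proper factor modules are not.
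For $R$ commutative, local and Artinian,
Gulliksen \cite[Lemma~2]{TG} bounded the lengths of the top $M/J(R)M$
and of the socle of such a module $M$ by the length of $\soc(R)$.
Bergman \cite{GB} bounded their sum, and allowed $R$ to be
noncommutative and nonlocal.
(Our references to \cite{GB} follow the numbering of the
October 2013 preprint.)

To state his result, let $R$ be left Artinian with
Jacobson radical $J(R)$.
Write $\soc(R)$ for the sum of the minimal two-sided ideals of $R$.
This is a bimodule over $R/J(R)$, and its length will always
mean its length as a bimodule.
Let $e$ and $f$ range over the minimal central idempotents of $R/J(R)$.
Form a bipartite graph $G$ with a left vertex for each $f$ such that
$f\soc(R)\neq 0$, a right vertex for each $e$ such that
$\soc(R)\,e\neq 0$, and an edge $(f,e)$ whenever $f\soc(R)\,e\neq 0$.
(One idempotent may give two vertices, one on each side.)
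Let $\chi(G)$ be the number of vertices less the number of edges.
The main theorem of that paper, \cite[Theorem~11]{GB}, says that
every minimal faithful left $R$-module $M$ satisfies
\begin{equation}\label{d.main}
\lt(M/J(R)M)+\lt(\soc(M))\ \leq\ \lt(\soc(R))+\chi(G),
\end{equation}
under the following hypothesis.
\cond{d.GB}{$R$ is finite-dimensional as a left vector space over an
infinite subfield $k$, which centralizes $\soc(R)$ and becomes central
in $R/J(R)$, and the simple factors of $R/J(R)$ are
full matrix rings over $k$.}

The proof in \cite[\S\S3--4]{GB} develops a theory of left and right
``$N$-strong'' families of maps, and uses it to mark an edge at each
vertex of $G$.
It then prunes $G$ until only cycles and isolated edges remain,
and treats these two cases separately.
The isolated edges call for two successive recursive constructions,
and for a relation between the kernels and images of socle
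elements, which is deduced from~\eqref{d.GB}.

In \S\S\ref{S.pre}--\ref{S.main} we obtain~\eqref{d.main} from one
choice of submodules and one count of lengths.
The graph is never modified, there is no division into cases according
to its shape, and no relation between kernels and images is needed.
Those two sections use only the basic structure theory of Artinian
rings \cite[\S\S2--4]{TYL}, and contain the whole proof of Bergman's
theorem.
In \S\ref{S.small} we go on to finite fields and local rings.

Several ingredients come from earlier work.
The passage from $M$ to the action of $\soc(R)$ between its top and
socle is due to Gulliksen and Bergman, as are, in substance, the bounds
of Lemma~\ref{L.ann}.
Our choice of one edge at each left vertex is a weak form of
Bergman's marking.
The closest predecessor of our count is Case~1 of an argument of
de~Seguins Pazzis, reproduced in \cite[proof of Proposition~1]{GB}.
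That case treats a space of linear maps $B\to C$ for which, by
assumption, evaluation at some vector is onto $C$.
(Bergman also mentions an earlier proof of that proposition for large
fields, which we have not seen.)
The point of this note is that suitable evaluations always exist,
can be chosen for all edges at once, and account for the whole
term $\chi(G)$.

\section{Bimodules of maps -- preliminary steps}\label{S.pre}

We work in the setting of \cite[\S3]{GB}.
The reader should think of $S$ and $T$ below as two copies of $R/J(R)$,
and of $A$, $B$, $C$ as $\soc(R)$, $M/J(R)M$, $\soc(M)$.
Our standing assumptions on these objects are as follows.
\cond{d.setup}{$B$ and $C$ are left modules over semisimple Artinian
rings $S$ and $T$ respectively, and $A$ is a subbimodule of finite
length of the $(T,S)$-bimodule of additive maps $B\to C$.}
\cond{d.b}{Each maximal submodule of $B$ is annihilated by a nonzero
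element of~$A$.}
\cond{d.c}{Each simple submodule of $C$ contains the image of a nonzero
element of~$A$.}

For a submodule $X\subseteq B$, the set
$\Ann(X)=\{a\in A\mid aX=0\}$ is a subbimodule of $A$.

\begin{lemma}\label{L.ann}
The modules $B$ and $C$ have finite length, and every submodule
$X\subseteq B$ satisfies $\lt(\Ann(X))\geq\lt(B/X)$.
\end{lemma}

\begin{proof}
Given submodules $X\subsetneq X'$ of the semisimple module $B$, take
a maximal submodule $B_0$ containing $X$ but not $X'$.
Since $B_0+X'=B$, a nonzero element of $A$ annihilating $B_0$ lies in
$\Ann(X)$ but not in $\Ann(X')$.
So $\Ann$ reverses strict inclusions, which gives both assertions
about $B$.
Given submodules $Y\subsetneq Y'$ of $C$, apply~\eqref{d.c} to a simple
submodule of $Y'$ not contained in $Y$.
This shows that $Y\mapsto\{a\in A\mid aB\subseteq Y\}$ preserves strict
inclusions, so $C$ has finite length.
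\end{proof}

The next lemma supplies our general position.
Its last sentence, which is all that \S\ref{S.main} uses, is a form of
the familiar fact that a vector space is not a union of few proper
subspaces (cf.\ \cite[Lemma~7]{GB}).
The proof is the degree-one case of the Schwartz--Zippel count
\cite{JS,RZ}.

\begin{lemma}\label{L.avoid}
Let $W$ be a nonzero left module of finite length over the ring $V$
of $r\times r$ matrices over a division ring $D$, and let $q$ be an
integer with $2\leq q\leq\card(D)$.
Then there is a finite nonempty family $\Gamma$ of simple submodules of
$W$ \textup{(}counted with repetitions\textup{)}, such that each proper
submodule of $W$ contains fewer than $|\Gamma|/q$ members of $\Gamma$.

Hence, given finitely many proper submodules of $W$, at most $\card(D)$
in number, some simple submodule of $W$ lies in none of them.
\end{lemma}

\begin{proof}
Identify $W$ with the $r\times n$ matrices over $D$, where $n=\lt(W)$,
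and $D^n$ with those that vanish outside the first row.
The submodules $Vy$ with $0\neq y\in D^n$ are simple, and sum to $W$.
So a proper submodule of $W$ meets $D^n$ in a proper subspace,
on which one coordinate is determined by the others.
Take a $q$-element set $\Lambda\subseteq D$ containing $0$, and let
$\Gamma$ be the family of the $Vy$, indexed by the nonzero
$y\in\Lambda^n$.
A proper submodule contains at most $q^{n-1}-1<(q^n-1)/q$ of these.
In particular, $q$ proper submodules cannot between them contain
all members of $\Gamma$.
\end{proof}

From now on, $e$ and $f$ denote minimal central idempotents of $S$ and
$T$ respectively.
Define $G$ as in \S\ref{S.background}, with $A$ in place of $\soc(R)$.
If $eB\neq 0$, then~\eqref{d.b}, applied to a maximal submodule
containing $(1-e)B$, shows that $Ae\neq 0$.
If $fC\neq 0$, then~\eqref{d.c} shows that $fA\neq 0$.
The converses are clear, so
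\[
B=\bigoplus eB,\qquad C=\bigoplus fC,\qquad A=\bigoplus fAe
\]
are decompositions into nonzero summands, indexed respectively by the
right vertices, the left vertices and the edges of $G$.
By the {\em division rings of} a semisimple Artinian ring we mean those
over which its simple factors are matrix rings.

\section{The inequality for left Artinian rings}\label{S.main}

We can now carry out the count.

\begin{proposition}\label{P.main}
Assume \eqref{d.setup}--\eqref{d.c}, and suppose the division rings of
$S$ and $T$ are infinite.
Then
\begin{equation}\label{d.P}
\lt(B)+\lt(C)\ \leq\ \lt(A)+\chi(G).
\end{equation}
\end{proposition}

\begin{proof}
We shall first find a simple submodule $X_e\subseteq eB$ for each right
vertex $e$, and an edge $(f,e_f)$ at each left vertex $f$, with the
following property.
\cond{d.good}{For every edge $(f,e)$ we have $fAe\,X_e\neq 0$.
If $e=e_f$, then moreover $fC$ is a sum of simple modules of the form
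$IX_e$, for subbimodules $I\subseteq fAe$.}

Say that a simple submodule $Y\subseteq fC$ {\em belongs} to the edge
$(f,e)$ if the subbimodule
\[
I_{Y,e}\ =\ \{a\in fAe\mid aB\subseteq Y\}
\]
is nonzero.
Every such $Y$ belongs to some edge: by~\eqref{d.c} there is a nonzero
$a=fa$ with image in $Y$, and some $ae$ is nonzero.
For each edge at $f$, form the sum of the simple submodules belonging
to it.
Every simple submodule of $fC$ lies in one of these sums, so by
Lemma~\ref{L.avoid} one of them is all of $fC$.
Call the corresponding edge $(f,e_f)$.

Now make a finite list of nonzero subbimodules for each edge.
For $(f,e_f)$, write $fC$ as a direct sum of simple modules $Y$
belonging to that edge, and list their bimodules $I_{Y,e_f}$.
For any other edge $(f,e)$, list only $fAe$.
If $I$ is listed for an edge at $e$, then $\{x\in eB\mid Ix=0\}$ is a
proper submodule of $eB$.
So by Lemma~\ref{L.avoid}, $eB$ has a simple submodule $X_e$ which none
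of these $I$ annihilates.
A nonzero $I_{Y,e}X_e$ must equal the simple module $Y$,
so~\eqref{d.good} holds.

It remains to deduce~\eqref{d.P} from~\eqref{d.good}.
Let $G$ have $v_S$ right vertices, $v_T$ left vertices and $E$ edges.
Put $X=\bigoplus X_e$ and $K=\Ann(X)$.
Lemma~\ref{L.ann} gives
\begin{equation}\label{d.K}
\lt(K)\ \geq\ \lt(B)-v_S.
\end{equation}
The bimodule $A/K$ is the direct sum of the $E$ bimodules $f(A/K)e$,
and these are all nonzero by~\eqref{d.good}.
When $e=e_f$, that condition also lets us write
$fC=I_1X\oplus\dots\oplus I_nX$, with $n=\lt(fC)$ simple summands and
subbimodules $I_j\subseteq fAe$.
The chain
\[
K\ \subseteq\ K+I_1\ \subseteq\ \dots\ \subseteq\ K+I_1+\dots+I_n
\]
is strictly increasing, as we see on applying its terms to $X$.
So $f(A/K)e_f$ has length at least $\lt(fC)$.
Therefore
\begin{equation}\label{d.A/K}
\lt(A/K)\ \geq\ E+\sum_f\,(\lt(fC)-1)\ =\ E+\lt(C)-v_T,
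\end{equation}
the sum being over the left vertices.
Since $\chi(G)=v_S+v_T-E$, adding~\eqref{d.K} and~\eqref{d.A/K}
gives~\eqref{d.P}.
\end{proof}

The application to rings goes as in \cite{TG} and \cite{GB}.

\begin{theorem}[cf.\ Bergman {\cite[Theorem~11]{GB}}]\label{T.main}
Let $R$ be a left Artinian ring such that the division rings of
$R/J(R)$ are infinite; for instance, any ring satisfying~\eqref{d.GB}.
Then every minimal faithful left $R$-module $M$
satisfies~\eqref{d.main}.
\end{theorem}

\begin{proof}
Put $J=J(R)$, $S=T=R/J$, $A=\soc(R)$, $B=M/JM$ and $C=\soc(M)$.
Since $J$ is nilpotent, it annihilates each minimal ideal on both
sides, so $JA=AJ=0$.
Hence $A$ annihilates $JM$ and carries $M$ into $C$.
As $M$ is faithful, this embeds $A$ in the $(T,S)$-bimodule of additive
maps $B\to C$.
Also, $A$ is semisimple and Artinian as a left module, so it has finite
length as a left module, and hence as a bimodule.
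Thus~\eqref{d.setup} holds.

Every nonzero ideal of $R$ contains a minimal one, so every unfaithful
module is annihilated by a nonzero element of $A$.
Applied to the inverse image in $M$ of a maximal submodule of $B$, this
gives~\eqref{d.b}.
Applied to $M/Y$ for a simple submodule $Y\subseteq C$, it
gives~\eqref{d.c}.
Proposition~\ref{P.main} now yields~\eqref{d.main}.

Finally, a ring satisfying~\eqref{d.GB} is left Artinian because its
left ideals are left $k$-subspaces, and the division rings of $R/J$ are
copies of the infinite field~$k$.
\end{proof}

\section{Small fields, and local rings}\label{S.small}

Bergman also proves~\eqref{d.main} for local rings with central socle,
over residue fields of any size \cite[Theorem~3]{GB}, by a separate
inductive argument due to de~Seguins Pazzis.
Our method covers that result as well.
We used infinite division rings only to obtain~\eqref{d.good}, and
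we can get by with much smaller ones if we choose the $X_e$ by counting.

Let $d_S$ be the largest number of edges at a right vertex of $G$, and
$d_T$ the largest number at a left vertex.
(If $G$ is empty, then $A$, $B$ and $C$ are zero, and we ignore this
case.)

\begin{proposition}\label{P.small}
Assume \eqref{d.setup}--\eqref{d.c}, and suppose each division ring of
$S$ and of $T$ has at least $d_S+d_T$ elements.
Then~\eqref{d.P} holds.

Hence~\eqref{d.main} holds for every minimal faithful left module over a
left Artinian ring $R$ such that each division ring of $R/J(R)$ has at
least $d_S+d_T$ elements.
\end{proposition}

\begin{proof}
It suffices to arrange~\eqref{d.good}, since neither the count that
followed it nor the verification of \eqref{d.setup}--\eqref{d.c} in
Theorem~\ref{T.main} involved cardinalities.
Put $q=d_S+d_T$, and take families $\Gamma_e$ in $eB$ and $\Gamma_f$ in
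$fC$ as in Lemma~\ref{L.avoid}.

Each member of $\Gamma_f$ belongs to one of the at most $d_T$ edges at
$f$.
Choose $(f,e_f)$ so that the subfamily $P_f$ of members belonging to it
has $|P_f|\geq|\Gamma_f|/d_T$.
Then a proper submodule of $fC$ contains fewer than $(d_T/q)|P_f|$
members of $P_f$, and so fails to contain more than $(d_S/q)|P_f|$
of them.

Call $X\in\Gamma_e$ {\em bad} for an edge $(f,e)$ if the choice $X_e=X$
violates~\eqref{d.good} at that edge, and let $b$ be the number of such
members of $\Gamma_e$.
We claim that $b<|\Gamma_e|/d_S$.
If $e\neq e_f$, the bad members all lie in the proper submodule of $eB$
annihilated by $fAe$, so in fact $b<|\Gamma_e|/q$.
If $e=e_f$, count the pairs $(X,Y)\in\Gamma_e\times P_f$ with
$I_{Y,e}X=0$.
Each $Y$ occurs in fewer than $|\Gamma_e|/q$ of them.
For bad $X$, the $Y$ with $I_{Y,e}X\neq 0$ sum to a proper submodule of
$fC$, so $X$ occurs in more than $(d_S/q)|P_f|$ pairs.
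Thus
\[
b\,(d_S/q)\,|P_f|\ <\ |P_f|\,|\Gamma_e|/q,
\]
which proves the claim.
As there are at most $d_S$ edges at $e$, some member of $\Gamma_e$ is
bad for none of them, and we take it for $X_e$.
\end{proof}

If $S$ and $T$ are division rings, $G$ is a single edge.
Then $\chi(G)=1$ and $d_S+d_T=2$, so the cardinality hypothesis is
automatic, and we get

\begin{corollary}\label{C.local}
If \eqref{d.setup}--\eqref{d.c} hold with $S$ and $T$ division rings,
then $\lt(A)\geq\dim_S(B)+\dim_T(C)-1$.

Hence every minimal faithful left module $M$ over a left Artinian local
ring $R$ satisfies
$\lt(M/J(R)M)+\lt(\soc(M))\leq\lt(\soc(R))+1$.\qed
\end{corollary}

When $\soc(R)$ is central, its length is its dimension over $R/J(R)$,
and we recover \cite[Theorem~3]{GB}.
In general, the two assertions of the corollary answer Questions~14
and~13 of \cite{GB}, respectively, in the affirmative.
We know of no earlier answer to either.

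\section{A remark, an example, and a question}\label{S.misc}

\subsection{Comparison with Bergman's bimodule result}
Behind Bergman's theorem is \cite[Proposition~10]{GB}, which also allows
some finite fields.
Let $l_S$ and $l_T$ be the largest lengths of the modules $eB$ and $fC$
respectively.
That proposition gives~\eqref{d.P} when the division rings of $T$ have
at least $d_T\,l_S$ elements, those of $S$ have at least $d_S\,l_T$
elements, and the condition on kernels and images \cite[(14)]{GB} holds.
(It does not require $A$ to have finite length, but it does require this
of $B$ and $C$, so~\eqref{d.P} is trivial in the additional cases.)

Our proof of Proposition~\ref{P.main} applies Lemma~\ref{L.avoid} to at
most $d_T$ submodules of each $fC$, and to at most $d_S\,l_T$ submodules
of each $eB$.
So, with no change, it proves that result too, and without the factor
$l_S$ or the condition on kernels and images.

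\subsection{How small can the fields be?}
Some restriction is necessary, by the following example from
\cite[\S5.1]{GB}.
Let $k$ be a field of $q$ elements, and put $S=B=k^{q+1}$, $T=k$ and
$C=k^2$.
Choose vectors $c_0,\dots,c_q$ spanning the $q+1$ lines of $C$, and let
$A$ be the span of the maps
$(\beta_0,\dots,\beta_q)\mapsto\beta_ic_i$.
Then \eqref{d.setup}--\eqref{d.c} hold, and $G$ is a star with $q+1$
edges, so~\eqref{d.P} would read $q+3\leq q+2$.

Here $d_S=1$ and $d_T=q+1$.
Thus the bound $d_S+d_T$ in Proposition~\ref{P.small} cannot in general
be lowered by $2$.
This leaves

\begin{question}
Does Proposition~\ref{P.small} hold with $d_S+d_T-1$ in place of
$d_S+d_T$?
\end{question}

\begin{thebibliography}{9}

\bibitem{GB} G.\,M.\,Bergman,
{\em Minimal faithful modules over Artinian rings},
Publ. Mat. {\bf 59} (2015), 271--300.
Preprint, October 2013, arXiv:1310.5365.

\bibitem{TG} T.\,H.\,Gulliksen,
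{\em On the length of faithful modules over Artinian local rings},
Math. Scand. {\bf 31} (1972), 78--82.

\bibitem{TYL} T.\,Y.\,Lam,
{\em A First Course in Noncommutative Rings},
Graduate Texts in Mathematics {\bf 131}, Springer, 1991.

\bibitem{JS} J.\,T.\,Schwartz,
{\em Fast probabilistic algorithms for verification of polynomial
identities},
J. Assoc. Comput. Mach. {\bf 27} (1980), 701--717.

\bibitem{RZ} R.\,Zippel,
{\em Probabilistic algorithms for sparse polynomials},
in Symbolic and Algebraic Computation (EUROSAM '79),
Lecture Notes in Computer Science {\bf 72}, Springer, 1979, 216--226.

\end{thebibliography}

\end{document}
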